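\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\elb}{\overline E_\lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
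\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frob}{Frob}

\begin{document}

\title[Five-dimensional compatible systems and adjoint quotients]{Irreducibility of five-dimensional compatible systems via adjoint quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a five-dimensional strictly compatible system of representations of $G_\Q$ whose Hodge--Tate weights are not all equal. Duan, Wang and Weiss proved, under mild hypotheses, that the irreducibility of one member implies that of all but finitely many. We give a short proof of their theorem. We apply potential automorphy to one simple quotient of the monodromy group, and then compare ranks at two primes. This removes the need for lifting to $\GSp_4$, for results on even representations, for modularity in weight one, and for Hui's big image theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
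\tableofcontents

\section{Introduction}

Fix a number field $E$ and a compatible system
\[(\rho_\lambda\colon G_\Q\to\GL_n(\elb))_\lambda\]
of semisimple Galois representations. All of its members are determined by a single list of Frobenius polynomials, so one expects them to decompose in the same way.

\begin{question}\label{quest}
If one member of a compatible system is irreducible, must the others be?
\end{question}

For $n=5$, the main irreducibility theorem of Duan, Wang and Weiss gives the following answer. The purpose of this paper is to give a simpler proof of it. We call a representation \emph{orthogonal} if it is isomorphic to one with values in $\GO_n$, and \emph{almost all} means all but finitely many.

\begin{theorem}[\cite{DWW}]\label{thm:main}
Let $(\rho_\lambda\colon G_\Q\to\GL_5(\elb))_\lambda$ be a strictly compatible system with an irreducible member $\rho_{\lambda_0}$. Assume one of the following:
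\begin{enumerate}
\item[(i)] The five Hodge--Tate weights are distinct.
\item[(ii)] The Hodge--Tate weights are not all equal, and every $\rho_\lambda$ is orthogonal.
\item[(iii)] The Hodge--Tate weights are not all equal, and $\rho_{\lambda_0}$ is not orthogonal.
\end{enumerate}
Then $\rho_\lambda$ is irreducible for almost all $\lambda$.
\end{theorem}

The usual approach to Question~\ref{quest} goes back to Ribet \cite{Rib77}. Given a reducible member, one places each of its constituents in a compatible system, and concludes that every member is reducible. With potential automorphy \cite{BLGGT} as the source of compatible systems, this approach has been used for automorphic systems by Calegari--Gee \cite{CG} and Hui \cite{HuiJ}, and for regular systems by Hui \cite{HuiB} when $n\le4$ and by Dai \cite{Dai} in the essentially self-dual case with $n=6$.

In the setting of Theorem~\ref{thm:main}, the constituents may be irregular, and they are not known in advance to be odd. To deal with this, the proof in \cite{DWW} lifts $\rho_\lambda$ to a crystalline representation into $\GSp_4$ and classifies the decompositions of the lift. It then uses Calegari's work on even representations \cite{Cal}, the weight one modularity theorem of Pilloni--Stroh \cite{PS}, and two theorems from \cite{HuiJ}, on residual images and on the irreducibility of automorphic systems.

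Our proof uses none of these, because it does not require the constituents to lie in compatible systems. The essential case is that $\rho_{\lambda_0}$ has monodromy group $\SO_5$, while $\rho_\lambda$ has a monodromy group of type $A_1\times A_1$ for some large $\lambda$. We exclude it as follows.
\begin{enumerate}
\item The adjoint group at $\lambda$ is $\SO_3\times\SO_3$, and the Hodge--Tate cocharacter is non-trivial in at least one factor. This factor gives a representation $\tau\colon G_\Q\to\SO_3(\elb)$. It is automatically regular, and it automatically satisfies the parity condition of \cite{BLGGT}.
\item Dickson's classification, tested at finitely many Frobenius elements, gives the residual irreducibility of $\tau$ (Proposition~\ref{prop:residual}). Hence $\tau$ belongs to a compatible system $(\tau_\mu)_\mu$.
\item The monodromy group of $\rho_\mu\oplus\tau_\mu$ is connected of rank $2$ at $\mu=\lambda$, hence also at $\mu=\lambda_0$. There it is isogenous to $\SO_5$, so it has no non-trivial three-dimensional representation. This is a contradiction.
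\end{enumerate}
After a standard reduction, this proves cases (ii) and (iii). In case (i), the same comparison of ranks, applied to a five-dimensional $\tau$, shows that no member has a symplectic constituent outside type $A_1\times A_1$ (Proposition~\ref{prop:regular}). Only this last step needs the density one residual irreducibility theorem of \cite{PSW} and the sign theorem of \cite{BC}.

Several of the ingredients have been used before. Applying potential automorphy to an odd-dimensional orthogonal representation, in order to avoid a parity hypothesis, is an idea of Calegari \cite{Cal}. In \cite{CG,DWW} it is a step towards proving that a constituent is odd. Auxiliary representations built from $\rho_\lambda$, and comparisons of ranks for sums of compatible systems, occur in the work of Hui \cite{HuiM,HuiB,HuiJ}; see also \cite{Dai}. The proof of Proposition~\ref{prop:residual} follows the method of Serre \cite{Ser72} and Ribet \cite{Rib85}, and it replaces an appeal to the much more general \cite[Thm.~3.12]{HuiJ}. The reduction in Section~\ref{sec:reduction}, and the passage from $\Sp_4$ to $\SO_5$ at a prime in a density one set, are as in \cite{DWW}. Our contribution is to show that one adjoint quotient suffices for the whole of Theorem~\ref{thm:main}, irregular cases included. We do not discuss the further results of \cite{DWW}, on decompositions of reducible systems and on elliptic surfaces.

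\section{Compatible systems and their monodromy groups}

\subsection{Preliminaries}

We write $\ell$ for the residue characteristic of $\lambda$, and fix embeddings $\overline E\hookrightarrow\elb$. The cyclotomic character $\epsilon_\ell$ has Hodge--Tate weight $1$ and sends $\Frob_p$ to $p$. A bar over a representation denotes its semisimplified reduction.

\begin{definition}
A family of continuous semisimple representations $(\rho_\lambda\colon G_\Q\to\GL_n(\elb))_\lambda$ is \emph{weakly compatible} if there is a finite set of primes $S$ such that:
\begin{itemize}
\item for $p\notin S\cup\{\ell\}$, the representation $\rho_\lambda$ is unramified at $p$, and the characteristic polynomial $Q_p$ of $\rho_\lambda(\Frob_p)$ lies in $E[X]$ and does not depend on $\lambda$;
\item $\rho_\lambda$ is de Rham at $\ell$, crystalline if $\ell\notin S$, and its Hodge--Tate weights do not depend on $\lambda$.
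\end{itemize}
It is \emph{strictly compatible} if, in addition, for each prime $q$ the Frobenius-semisimplified Weil--Deligne representation of $\rho_\lambda$ at $q$ does not depend on $\lambda\nmid q$. It is \emph{regular} if its Hodge--Tate weights are distinct.
\end{definition}

We enlarge $E$ whenever convenient, replacing each prime by the primes above it. By the Chebotarev and Brauer--Nesbitt theorems, two systems that agree at one prime agree at every prime.

Inertia acts on a Weil--Deligne representation through a finite group. Hence, for a strictly compatible system, there is an integer $N\ge1$ such that
\begin{equation}\label{eq:N}
\rho_\lambda(g)^N\text{ is unipotent for all $\lambda$, all primes $q\ne\ell$, and all $g$ in the inertia group $I_q$.}
\end{equation}
This is the only consequence of strictness that we use.

By class field theory, a de Rham character of the Galois group of a number field comes from an algebraic Hecke character, and so belongs to a compatible system \cite[Ch.~III]{Ser68}. Over $\Q$, such a character is a power of $\epsilon_\ell$ times a character of finite order.

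\subsection{Independence of $\lambda$}

The \emph{monodromy group} $\G_\lambda$ of $\rho_\lambda$ is the Zariski closure of its image in $\GL_n$ over $\elb$. Its identity component $\G_\lambda^\circ$ is reductive, and we write $\G_\lambda'$ for the derived group of $\G_\lambda^\circ$.

If $f$ is an algebraic representation of $\G_\lambda$, then $f\circ\rho_\lambda$ lies in the tensor category generated by $\rho_\lambda$ and its dual, so it is de Rham. The Hodge--Tate grading on this category gives a cocharacter $h_\lambda\colon\Gm\to\G_\lambda^\circ$, defined up to conjugacy, such that the Hodge--Tate weights of $f\circ\rho_\lambda$ are the weights of $f\circ h_\lambda$ for every $f$.

\begin{theorem}[Serre \cite{Ser81}, Hui {\cite[Thm.~3.19, Rem.~3.22]{HuiM}}]\label{thm:torus}
Let $(\rho_\lambda)_\lambda$ be a weakly compatible system.
\begin{enumerate}
\item[(i)] If one $\G_\lambda$ is connected, then all are.
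\item[(ii)] Up to conjugacy in $\GL_n$, the maximal tori of $\G_\lambda^\circ$ and of $\G_\lambda'$ do not depend on $\lambda$. In particular, neither do the ranks of these groups.
\end{enumerate}
\end{theorem}

This formulation can be found in \cite[\S2.5]{HuiJ}. The following consequence takes the place of the last step of Ribet's argument.

\begin{lemma}\label{lem:isogeny}
Let $(\rho_\mu)_\mu$ and $(\tau_\mu)_\mu$ be weakly compatible systems. Suppose that, for one prime $\lambda$, the group $\G_\lambda$ is connected and $\tau_\lambda\simeq f\circ\rho_\lambda$ for an algebraic representation $f$ of $\G_\lambda$. Then, for every $\mu$, the monodromy group $\bH_\mu$ of $\rho_\mu\oplus\tau_\mu$ is connected, and the projection $\bH_\mu\to\G_\mu$ is an isogeny.
\end{lemma}

\begin{proof}
The group $\bH_\lambda$ is the graph of $f$, so it is isomorphic to $\G_\lambda$. By Theorem~\ref{thm:torus}, each $\bH_\mu$ is therefore connected and of the same rank as $\G_\mu$. The kernel of the surjection $\bH_\mu\to\G_\mu$ is then reductive of rank $0$, hence finite.
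\end{proof}

\section{Orthogonal representations of monodromy groups}

\subsection{Residual irreducibility}

Given a compatible system $(\rho_\lambda)_\lambda$, let $w$ be the largest difference between two of its Hodge--Tate weights. The Hodge--Tate weights of $\rho_\lambda\otimes\rho_\lambda^\vee$ then lie in $[-w,w]$.

\begin{proposition}\label{prop:residual}
Let $(\rho_\lambda)_\lambda$ be a five-dimensional strictly compatible system with $\G_{\lambda_0}=\SO_5$. For almost all $\lambda$, and for every surjective homomorphism $f\colon\G_\lambda\to\SO_3$, the representation $\tau=f\circ\rho_\lambda$ is a summand of $\rho_\lambda\otimes\rho_\lambda^\vee$, and $\overline\tau|_{G_{\Q(\zeta_\ell)}}$ is irreducible.
\end{proposition}

\begin{proof}
Identify $\SO_3$ with $\PGL_2$ acting on its Lie algebra. Then $\tau$ is a quotient of $\Lie\G_\lambda\subset\rho_\lambda\otimes\rho_\lambda^\vee$, which proves the first claim. It also shows that the two non-zero weights of $f$ are ratios of two different weights of $\G_\lambda$ on $\rho_\lambda$. The group $\G_\lambda$ is connected by Theorem~\ref{thm:torus}, so each of its semisimple elements lies in a maximal torus. Therefore, if $\rho_\lambda(g)$ has eigenvalues $\alpha_1,\dots,\alpha_5$, then
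\begin{equation}\label{eq:eigen}
\tau(g)\text{ has eigenvalues }\gamma,\,1,\,\gamma^{-1},\text{ where }\gamma=\alpha_i/\alpha_j\text{ for some }i\ne j.
\end{equation}

We first choose finitely many test primes. Take $N$ as in \eqref{eq:N} and divisible by $60$. For $x\in\SO_5$ with eigenvalues $\alpha_1,\dots,\alpha_5$ and for $t\in\Gm$, put
\[D(x,t)=\prod_{i\ne j}\ \prod_{|k|\le w}\bigl((\alpha_i/\alpha_j)^N-t^{kN}\bigr).\]
This is a regular function on $\SO_5\times\Gm$, and it is non-zero because the five weights of $\SO_5$ are distinct. For $p\notin S\cup\{\ell_0\}$, where $\lambda_0\mid\ell_0$, let $D_p$ be its value at $(\rho_{\lambda_0},\epsilon_{\ell_0})(\Frob_p)$. This is an element of $E$ determined by $Q_p$ and $p$.

The Zariski closure of the image of $(\rho_{\lambda_0},\epsilon_{\ell_0})$ has commutator subgroup $\SO_5\times1$ and has infinite projection to $\Gm$, so it is all of $\SO_5\times\Gm$. As this group is connected, every coset of an open subgroup of $G_\Q$ also has dense image. By the Chebotarev density theorem, every quadratic field therefore has an inert prime $p$ with $D_p\ne0$. Fix a finite non-empty set $P$ of primes with $D_p\neq0$ that contains an inert prime for each of the finitely many quadratic fields unramified outside $S$.

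Discarding finitely many $\lambda$, we may assume that $\ell\notin S\cup P$, that $\ell>2w+3$, and that $D_p$ is a unit at $\lambda$ for all $p\in P$. The eigenvalues of $\rho_\lambda(\Frob_p)$ are units, so each factor of $D_p$ is integral, and hence a unit. By \eqref{eq:eigen}, the eigenvalues $\overline\gamma_p,1,\overline\gamma_p^{-1}$ of $\overline\tau(\Frob_p)$ satisfy
\begin{equation}\label{eq:generic}
\overline\gamma_p^{\,N}\ne p^{kN}\text{ in }\overline\F_\ell\qquad\text{for all $p\in P$ and $|k|\le w$.}
\end{equation}
Moreover, $\tau$ is crystalline with Hodge--Tate weights in $[-w,w]$. By Fontaine--Laffaille theory \cite{FL}, every character $\chi$ of $G_\Q$ occurring in $\overline\tau$ therefore satisfies
\begin{equation}\label{eq:FL}
\chi|_{I_\ell}=\overline\epsilon_\ell^{\,k}|_{I_\ell}\qquad\text{for some }|k|\le w.
\end{equation}

Now conjugate $\tau$ into $\PGL_2(\overline{\mathbb Z}_\ell)$, and let $\Gamma\subset\PGL_2(\overline\F_\ell)$ be the image of its reduction. By Dickson's theorem \cite[Thm.~2.47]{DDT}, there are four possibilities.
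\begin{enumerate}
\item \emph{$\Gamma$ lies in a Borel subgroup.} Then $\overline\tau\simeq\chi\oplus1\oplus\chi^{-1}$. With $k$ as in \eqref{eq:FL}, the character $(\chi\overline\epsilon_\ell^{\,-k})^N$ is unramified at $\ell$. By \eqref{eq:N} and \eqref{eq:eigen}, it is unramified at every other prime too, so it is trivial. This contradicts \eqref{eq:generic}.

\item \emph{$\Gamma$ lies in the normaliser of a maximal torus, but not in the torus.} The action on the Lie algebra of the torus is a quadratic character $\chi$ occurring in $\overline\tau$. In \eqref{eq:FL} we then have $(\ell-1)\mid2k$, so $k=0$. Thus $\chi$ cuts out a quadratic field unramified outside $S$, and some $p\in P$ is inert in it. The image of $\Frob_p$ in $\Gamma$ lies outside the torus, so it has order $2$. Hence $\overline\gamma_p^{\,2}=1$, contradicting \eqref{eq:generic}.

\item \emph{$\Gamma$ is isomorphic to $A_4$, $S_4$ or $A_5$.} Then $\overline\gamma_p^{\,60}=1$ for all $p\in P$, contradicting \eqref{eq:generic}.

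\item \emph{$\Gamma$ contains a conjugate of $\PSL_2(\F_\ell)$.}
\end{enumerate}
So the last possibility holds. Since $\ell\ge5$, the group $\PSL_2(\F_\ell)$ is perfect, so its conjugate lies in the image of $G_{\Q(\zeta_\ell)}$. It acts irreducibly on $\Lie\PGL_2$, and the result follows.
\end{proof}

In the regular case we will also need residual irreducibility in dimension five, though only at one prime. For this we quote the following theorem.

\begin{theorem}[Patrikis--Snowden--Wiles {\cite[Thm.~1.2]{PSW}}]\label{thm:psw}
Let $(r_\lambda)_\lambda$ be a weakly compatible system in which each $r_\lambda$ is defined over $E_\lambda$. For all $\lambda$ above a set of rational primes of Dirichlet density one, every irreducible constituent of $r_\lambda$ over $\elb$ has irreducible reduction.
\end{theorem}

\subsection{Compatibility of orthogonal representations}

We use potential automorphy in the following form.

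\begin{theorem}[Barnet-Lamb--Gee--Geraghty--Taylor, Bella\"iche--Chenevier]\label{thm:blggt}
Let $n$ be odd, let $\ell\ge2(n+1)$, and let $\tau\colon G_\Q\to\SO_n(\overline\Q_\ell)$ be continuous and unramified at almost all primes. Suppose that $\tau$ is crystalline at $\ell$, with $n$ distinct Hodge--Tate weights lying in an interval of length $\ell-2$, and that $\overline\tau|_{G_{\Q(\zeta_\ell)}}$ is irreducible. Then:
\begin{enumerate}
\item[(i)] $\tau$ is a member of a weakly compatible system $(\tau_\mu)_\mu$;
\item[(ii)] there is a number field $F$ such that $\tau_\mu|_{G_F}$ is orthogonal for every $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
The multiplier of $\tau$ is trivial, hence even, and $\tau$ is potentially diagonalisable at $\ell$ by \cite[Lem.~1.4.3(2)]{BLGGT}. So \cite[Thm.~C]{BLGGT} applies. It gives (i), together with a totally real field $F$ such that $\tau|_{G_F}$ is attached to a regular algebraic, cuspidal, polarised automorphic representation $\pi$ of $\GL_n(\mathbb A_F)$. Comparing Frobenius polynomials, we see that every $\tau_\mu|_{G_F}$ is attached to $\pi$. Each Galois representation attached to such a $\pi$, irreducible or not, factors through $\GO_n$ or $\GSp_n$. This is a consequence of the sign theorem of \cite{BC}, and is recorded in \cite[\S2.1 and Thm.~2.1.1(1)]{BLGGT}. As $n$ is odd, (ii) follows.
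\end{proof}

\section{Five-dimensional compatible systems}

In this section, $\G$ denotes one of two irreducible subgroups of $\GL_5$: the group $\SO_5$, or its subgroup $\PGL_2$, the image of $\SL_2$ under $\Sym^4$. Their simply connected covers, $\Sp_4$ and $\SL_2$, each have exactly one irreducible representation of dimension five.

\subsection{Reduction to two monodromy groups}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
Let $(\rho_\lambda)_\lambda$ be a five-dimensional weakly compatible system whose Hodge--Tate weights are not all equal, and suppose that $\rho_{\lambda_0}$ is irreducible. Then either every $\rho_\lambda$ is irreducible, or, after twisting by a compatible system of characters, $\G_{\lambda_0}$ is one of the two groups $\G$.
\end{lemma}

\begin{proof}
The group $\G_{\lambda_0}^\circ$ does not act by scalars, because $h_{\lambda_0}$ does not. Since $5$ is prime, Clifford's theorem shows that it acts either through five distinct characters or irreducibly.

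In the first case, $\rho_{\lambda_0}\simeq\Ind_K^\Q\chi$ for a quintic field $K$ and a de Rham character $\chi$ of $G_K$. The five conjugates of $\chi$ are distinct on $G_L$, where $L$ is the Galois closure of $K$. Extend $\chi$ to a compatible system $(\chi_\lambda)_\lambda$. Then $\rho_\lambda\simeq\Ind_K^\Q\chi_\lambda$ for all $\lambda$. The five conjugates of $\chi_\lambda$ are still distinct on $G_L$, as one sees on Frobenius elements, and $G_\Q$ permutes them transitively. So $\rho_\lambda$ is irreducible.

In the second case, $\G_{\lambda_0}'$ is a connected semisimple irreducible subgroup of $\GL_5$, so it is $\SL_5$ or one of the groups $\G$. If it is $\SL_5$, then every $\G_\lambda'$ has rank $4$ by Theorem~\ref{thm:torus}. Every $\rho_\lambda$ is then irreducible, since $\SL_d\times\SL_{5-d}$ has rank $3$ for $0<d<5$.

Suppose finally that $\G_{\lambda_0}'=\G$. This group has trivial centre and no outer automorphisms, so by Schur's lemma its normaliser in $\GL_5$ is $\Gm\times\G$. Hence $\G\subset\G_{\lambda_0}\subset\Gm\times\G$. Projection to $\Gm$ gives a de Rham character of $G_\Q$, and we twist by the compatible system containing its inverse.
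\end{proof}

\subsection{The possible monodromy groups at other primes}

\begin{lemma}\label{lem:cases}
Let $(\rho_\lambda)_\lambda$ be a five-dimensional weakly compatible system with monodromy group $\G$ at some prime. Then every $\G_\lambda$ is connected and semisimple, and one of the following holds:
\begin{enumerate}
\item[(A)] $\G_\lambda$ is conjugate to $\G$, so $\rho_\lambda$ is irreducible.
\item[(B)] $\G_\lambda$ is the simply connected cover of $\G$. It is either $\Sp_4$, with constituents of dimensions $4$ and $1$, or $\SL_2$, with constituents of dimensions $2$ and $3$. In this case, $\rho_\lambda$ is not orthogonal.
\item[(C)] $\G=\SO_5$, and $\G_\lambda$ is of type $A_1\times A_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:torus}, the group $\G_\lambda$ is connected and semisimple, and has the same maximal torus as $\G$. In particular, its five weights are distinct.

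If $\G=\PGL_2$, then $\G_\lambda$ is the image of a representation of $\SL_2$ whose weights are proportional to $0,\pm1,\pm2$. It has at most one constituent of odd dimension and at most one of even dimension. The decomposition $4+1$ has weights $0,\pm1,\pm3$, so only $5$ and $2+3$ are possible.

If $\G=\SO_5$, then $\G_\lambda$ has rank $2$. Type $G_2$ has no non-trivial representation of dimension five. In type $A_2$, such a representation decomposes as $3+1+1$, and so has a repeated weight. This leaves type $A_1\times A_1$ and type $B_2$, and in the latter the decomposition is $5$ or $4+1$.

In case (B), the group $\G_\lambda$ has no non-trivial characters. So if $\rho_\lambda$ were orthogonal, $\G_\lambda$ would preserve a non-degenerate symmetric form. The two constituents have different dimensions, so they would be perpendicular, and the form would be non-degenerate on each. But every invariant bilinear form on the even-dimensional constituent is alternating.
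\end{proof}

\begin{remark}
The representations $\Sym^4$ and $\Sym^1\oplus\Sym^2$ map the diagonal torus of $\SL_2$ onto conjugate subtori of $\GL_5$. The comparison of formal characters used in \cite[\S4.5.1]{DWW} therefore does not by itself separate them. We treat this possibility together with $\Sp_4$ in Proposition~\ref{prop:regular}.
\end{remark}

\subsection{Monodromy groups of type $A_1\times A_1$}

\begin{proposition}\label{prop:A1A1}
Let $(\rho_\lambda)_\lambda$ be a five-dimensional strictly compatible system with $\G_{\lambda_0}=\G$, whose Hodge--Tate weights are not all equal. Then case \textup{(C)} occurs for only finitely many $\lambda$.
\end{proposition}

\begin{proof}
Suppose not. Then $\G=\SO_5$, and we can choose $\lambda$ in case (C) with $\ell$ as large as we like. The cocharacter $h_\lambda$ is non-trivial, and the map from $\G_\lambda$ to its adjoint group $\SO_3\times\SO_3$ has finite kernel. So $f\circ h_\lambda$ is non-trivial for one of the two projections $f\colon\G_\lambda\to\SO_3$. The representation $\tau=f\circ\rho_\lambda$ then has Hodge--Tate weights $-k,0,k$ with $k>0$.

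By Proposition~\ref{prop:residual}, for large $\ell$ the representation $\tau$ is crystalline, $k\le w$, and $\overline\tau|_{G_{\Q(\zeta_\ell)}}$ is irreducible. So Theorem~\ref{thm:blggt}(i) places $\tau$ in a weakly compatible system $(\tau_\mu)_\mu$. By Lemma~\ref{lem:isogeny}, $\tau_{\lambda_0}$ comes from a three-dimensional representation of a connected group $\bH_{\lambda_0}$ isogenous to $\SO_5$. Every such representation is trivial. But $\tau_{\lambda_0}$ has the non-zero Hodge--Tate weight $k$, a contradiction.
\end{proof}

\subsection{The regular case}

\begin{proposition}\label{prop:regular}
Let $(\rho_\lambda)_\lambda$ be a five-dimensional regular strictly compatible system with $\G_{\lambda_0}=\G$. Then case \textup{(B)} does not occur.
\end{proposition}

\begin{proof}
Since the system is regular, we may enlarge $E$ so that each $\rho_\lambda$ is defined over $E_\lambda$ \cite[Lem.~5.3.1(3)]{BLGGT}. Apply Theorem~\ref{thm:psw} to the system
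\[r_\lambda=\rho_\lambda\oplus(\rho_\lambda\otimes\rho_\lambda^\vee).\]
Choose a large prime $\ell\not\equiv1\pmod5$ in the resulting set of density one, and a prime $\lambda\mid\ell$. By Proposition~\ref{prop:A1A1}, we are in case (A) or (B) at $\lambda$. Let $f\colon\G_\lambda\to\G\subset\SO_5$ be the isomorphism or the double cover, respectively, and put $\tau=f\circ\rho_\lambda$.

We check that Theorem~\ref{thm:blggt} applies to $\tau$. First, $\tau$ is a regular irreducible constituent of $r_\lambda$:
\begin{itemize}
\item In case (A), $\tau\simeq\rho_\lambda$.
\item If $\G_\lambda=\Sp_4$, with standard representation $V$, then $\tau\subset\wedge^2V\subset V\otimes V^\vee$. The Hodge--Tate weights of $\rho_\lambda$ are $0,\pm a,\pm b$ with $0<a<b$, and those of $\tau$ are $0,\pm(b-a),\pm(b+a)$.
\item If $\G_\lambda=\SL_2$, with standard representation $V$, then $\tau=\Sym^4V\subset\Sym^2V\otimes(\Sym^2V)^\vee$. The Hodge--Tate weights of $\rho_\lambda$ are $0,\pm a,\pm2a$ with $a>0$, and those of $\tau$ are $0,\pm2a,\pm4a$.
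\end{itemize}
Hence $\tau$ is crystalline with weights in $[-w,w]$, and $\overline\tau$ is irreducible by the choice of $\ell$. If $\overline\tau|_{G_{\Q(\zeta_\ell)}}$ were reducible, then by Clifford's theorem it would be a sum of five characters, either all distinct or all equal. In the first case, a group of order $\ell-1$ would permute them transitively, although $5\nmid\ell-1$. In the second, the image of $\overline\tau$ would be cyclic modulo scalars, hence abelian, although $\overline\tau$ is irreducible. So $\overline\tau|_{G_{\Q(\zeta_\ell)}}$ is irreducible.

Let $(\tau_\mu)_\mu$ be the system given by Theorem~\ref{thm:blggt}. Its monodromy group at $\lambda$ is $\G$, so Lemma~\ref{lem:cases} applies to it. Its monodromy groups are connected, so they are unchanged by restriction to an open subgroup of $G_\Q$. By Theorem~\ref{thm:blggt}(ii), every $\tau_\mu$ is therefore orthogonal, and none is in case (B).

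By Lemma~\ref{lem:isogeny}, both $\rho_{\lambda_0}$ and $\tau_{\lambda_0}$ come from representations of a connected group $\bH_{\lambda_0}$ isogenous to $\G$. This group has no quotient of type $A_1\times A_1$, so $\tau_{\lambda_0}$ is in case (A), and is irreducible. As $\bH_{\lambda_0}$ has only one irreducible representation of dimension five, we have $\rho_{\lambda_0}\simeq\tau_{\lambda_0}$. Hence $\rho_\mu\simeq\tau_\mu$ for all $\mu$, and no $\rho_\mu$ is in case (B).
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Twisting by a compatible system of characters affects neither the hypotheses nor the conclusion. By Lemma~\ref{lem:reduction}, we may therefore assume that $\G_{\lambda_0}=\G$. Then $\rho_{\lambda_0}$ is orthogonal, so hypothesis (i) or (ii) holds. Case (B) of Lemma~\ref{lem:cases} never occurs: under (i) this is Proposition~\ref{prop:regular}, and under (ii) it holds because representations in case (B) are not orthogonal. By Proposition~\ref{prop:A1A1}, case (C) occurs only finitely often. So almost all $\rho_\lambda$ are in case (A), and are irreducible.
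\end{proof}

\begin{thebibliography}{BLGGT14}

\bibitem[BC11]{BC}
J.~Bella\"iche and G.~Chenevier, \emph{The sign of Galois representations attached to automorphic forms for unitary groups}, Compos. Math. \textbf{147} (2011), 1337--1352.

\bibitem[BLGGT14]{BLGGT}
T.~Barnet-Lamb, T.~Gee, D.~Geraghty and R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. (2) \textbf{179} (2014), 501--609.

\bibitem[Cal11]{Cal}
F.~Calegari, \emph{Even Galois representations and the Fontaine--Mazur conjecture}, Invent. Math. \textbf{185} (2011), 1--16.

\bibitem[CG13]{CG}
F.~Calegari and T.~Gee, \emph{Irreducibility of automorphic Galois representations of $\GL(n)$, $n$ at most $5$}, Ann. Inst. Fourier \textbf{63} (2013), 1881--1912.

\bibitem[Dai25]{Dai}
B.~Dai, \emph{On irreducibility of six-dimensional compatible systems of $\Q$}, arXiv:2503.04541.

\bibitem[DDT95]{DDT}
H.~Darmon, F.~Diamond and R.~Taylor, \emph{Fermat's last theorem}, Current Developments in Mathematics 1995, International Press, 1--154.

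\bibitem[DWW24]{DWW}
L.~Duan, X.~Wang and A.~Weiss, \emph{Five-dimensional compatible systems and the Tate conjecture for elliptic surfaces}, arXiv:2406.03617.

\bibitem[FL82]{FL}
J.-M.~Fontaine and G.~Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 547--608.

\bibitem[Hui13]{HuiM}
C.~Y.~Hui, \emph{Monodromy of Galois representations and equal-rank subalgebra equivalence}, Math. Res. Lett. \textbf{20} (2013), 705--728.

\bibitem[Hui23a]{HuiB}
C.~Y.~Hui, \emph{Monodromy of four dimensional irreducible compatible systems of $\Q$}, Bull. Lond. Math. Soc. \textbf{55} (2023); arXiv:2208.04004.

\bibitem[Hui23b]{HuiJ}
C.~Y.~Hui, \emph{Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations}, J. Lond. Math. Soc. (2) \textbf{108} (2023); arXiv:2208.04002.

\bibitem[PS16]{PS}
V.~Pilloni and B.~Stroh, \emph{Surconvergence, ramification et modularit\'e}, Ast\'erisque \textbf{382} (2016), 195--266.

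\bibitem[PSW18]{PSW}
S.~Patrikis, A.~Snowden and A.~Wiles, \emph{Residual irreducibility of compatible systems}, Int. Math. Res. Not. IMRN (2018), 571--587; arXiv:1605.03936.

\bibitem[Rib77]{Rib77}
K.~A.~Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Modular functions of one variable V, Lecture Notes in Math. \textbf{601}, Springer, 1977, 17--51.

\bibitem[Rib85]{Rib85}
K.~A.~Ribet, \emph{On $l$-adic representations attached to modular forms II}, Glasgow Math. J. \textbf{27} (1985), 185--194.

\bibitem[Ser68]{Ser68}
J.-P.~Serre, \emph{Abelian $l$-adic representations and elliptic curves}, W.~A.~Benjamin, 1968.

\bibitem[Ser72]{Ser72}
J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Ser81]{Ser81}
J.-P.~Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, {\OE}uvres IV, no.~133, Springer, 2000.

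\end{thebibliography}

\end{document}
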